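\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}[section]

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\db}{\bar\partial}
\newcommand{\vv}[1]{\boldsymbol{#1}}
\newcommand{\mm}[1]{\mathsf{#1}}
\newcommand{\tp}{^{\rm T}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Entire Solutions of Some Nonlinear Sigma-Like Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify all solutions of the Euclidean ${\rm O}(3,1)$ Pohlmeyer sigma-model and of the corresponding two-dimensional self-dual Yang--Mills equations for which the integral of the squared field over a disc of radius $R$ is $O(R)$. No smallness, decay or symmetry is assumed. These solutions are parametrized by $\ell^2(\Z)$, and their growth rate is given by an exact spectral formula. We identify the $N$-soliton solutions among them, show that each solution is a limit of $N$-soliton ones, and find the least growth rate of an approximating sequence.
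\end{abstract}

\section{Introduction}

The starting point of this paper is the work \cite{V20}, in which Vekslerchik used Cauchy-type matrices to construct $N$-soliton solutions of several sigma-like models. Here we study the converse problem for the `Euclidean' case of \cite{V20} with $\kappa=1$: we find \emph{all} solutions that grow no faster than the solitons, in the integral sense, and determine how they are related to the solitons.

Throughout, $\xi=x+\ii y$, $\partial=\partial/\partial\xi$, $\db=\partial/\partial\xi^{*}$, and the asterisk denotes (entrywise) complex conjugation. The first model is the ${\rm O}(3,1)$ version of the Pohlmeyer sigma-model \cite{P76,V94}, with the Lagrangian $(\nabla v,\nabla v^{*})/(1+|v|^{2})-4|v|^{2}$ and the field equation
\begin{equation}\label{sigma}
 \partial\db v-\frac{v^{*}(\partial v)(\db v)}{1+|v|^{2}}+\big(1+|v|^{2}\big)v=0 .
\end{equation}
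The second is its real reduction $v=\sinh(w/2)$, the equation of constant mean curvature surfaces,
\begin{equation}\label{sinh}
 \Delta w+4\sinh w=0 .
\end{equation}
The third is the reduction of the self-dual Yang--Mills equations considered in \cite{V20},
\begin{equation}\label{sdym}
 \partial\big(\mm U^{-1}\db\mm U\big)+\tfrac14\big[\sigma_{3},\mm U^{-1}[\sigma_{3},\mm U]\big]=0,
 \qquad \mm U=\mm U^{\dagger}>0,\qquad \det\mm U=1 .
\end{equation}
By a solution we mean a $C^{2}$ solution on the whole plane. It is then real analytic \cite{M58}.

The solitons of these models are localized along lines, so their size is measured by
\begin{equation}\label{tension}
 M(v)=\lim_{R\to\infty}\frac1R\int_{B_{R}}|v|^{2}\,\dd^{2}\xi,\qquad B_{R}=\{|\xi|<R\},\qquad \dd^{2}\xi=\dd x\,\dd y ,
\end{equation}
which we call the \emph{tension}. We say that $v$ has finite tension if the integral in \eqref{tension} is $O(R)$. Our results are as follows.
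\begin{enumerate}
\item The solutions of \eqref{sigma} of finite tension are in one-to-one correspondence with the sequences from $\ell^{2}(\Z)$ (Proposition~\ref{p:class}). This also gives the classification for \eqref{sinh} and \eqref{sdym}.
\item The limit \eqref{tension} exists for each of them. Both $M(v)$ and the angular distribution of $|v|^{2}$ at infinity are given explicitly by one bounded analytic function $a(\lambda)$ (Proposition~\ref{p:tension}). A consequence is the sharp bound $|v|^{2}\le e^{M(v)}-1$.
\item The $N$-soliton solutions of \cite{V20} are exactly those for which $a$ is a finite Blaschke product with simple zeros. Every solution of finite tension is a limit of them, and the least possible limiting tension of the approximating solitons is
\[
 M(v)+\frac1\pi\int_{0}^{2\pi}\log\Big(1+\sqrt{1-|a(e^{\ii\theta})|^{2}}\Big)\,\dd\theta
\]
(Propositions~\ref{p:sol} and~\ref{p:approx}).
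\end{enumerate}

For the linearized equation $\partial\db v+v=0$, the first statement is the classical characterization of the Herglotz waves \cite{AH76,HW61}. For nonlinear Helmholtz equations, small solutions have been parametrized in \cite{GHSZ20,G04}, under conditions that exclude cubic terms in the plane, and some large solutions have been found by variational methods \cite{EW15}. For the Pohlmeyer and Yang--Mills equations, the work known to us constructs special families, such as solitons \cite{BG87,LQYZ22,LQZ23,V20} or finite-gap solutions \cite{K26}. The closest classification theorem is that of Liu and Wei \cite{LW22} for solutions of finite Morse index of the elliptic sine-Gordon equation, a class that contains no radiation. We know of no earlier classification of the solutions of finite tension for any of \eqref{sigma}--\eqref{sdym}.

We use two known ideas. One is the description of \eqref{sigma} by the Ablowitz--Ladik chain \cite{AL75}, which is due to \cite{V94} (see also \cite{BG87}). The other is the ${\rm SU}(2)$ nonlinear Fourier transform \cite{AMT24,TT12,T05}. The main difficulty is to show that this transform can be applied at all, because the assumption of finite tension gives no obvious control of the chain. It is overcome by a nonlinear version of the Bessel inequality, \eqref{bessel}, which holds for every solution.

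Section~\ref{s:aux} describes the chain and its Jost functions. In Section~\ref{s:class} we obtain the classification for the three models, and in Section~\ref{s:tension} we calculate the tension. Section~\ref{s:sol} deals with the solitons, and Section~\ref{s:disc} contains some remarks. The longer proofs are given in the appendices.

\section{Auxiliary system}\label{s:aux}

\subsection{Ablowitz--Ladik chain}

Consider the system
\begin{equation}\label{chain}
 \partial q_{n}=p_{n}q_{n+1},\qquad \db q_{n}=-p_{n}q_{n-1},\qquad p_{n}=1+|q_{n}|^{2},\qquad n\in\Z .
\end{equation}
In terms of $z_{n}=q_{n-1}^{*}q_{n}$ it implies
\begin{equation}\label{cons}
 \partial\log p_{n}=z_{n+1}-z_{n},\qquad \db z_{n}=|q_{n}|^{2}-|q_{n-1}|^{2}.
\end{equation}

Take any smooth function $q_{0}=v$ and define $q_{\pm1}$ by \eqref{chain} with $n=0$. Substitution shows that the left-hand side of \eqref{sigma} is equal to each of
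\begin{equation}\label{forms}
 p_{0}\big(\db q_{1}+p_{1}q_{0}\big),\qquad -p_{0}\big(\partial q_{-1}-p_{-1}q_{0}\big).
\end{equation}
Suppose that $q_{0}$ is a solution. By the first expression, the lower neighbour of $q_{1}$ is $q_{0}$. The second expression, written for $q_{1}$, then vanishes, so $q_{1}$ is a solution. The same is true for $q_{-1}$. By induction, $v$ extends to a unique solution $q=(q_{n})$ of \eqref{chain}, which we call the chain of $v$. All derivatives of $v$ are polynomials in the $q_{n}$ and $q_{n}^{*}$. Since $v$ is analytic, it is determined by the sequence $q(0)$.

Conversely, \eqref{chain} defines two polynomial vector fields $\partial_{x}$ and $\partial_{y}$ on $\ell^{2}(\Z)$. They commute, because \eqref{chain} gives the same value $-p_{n}(q_{n}+q_{n}^{*}q_{n-1}q_{n+1})$ for $\db(p_{n}q_{n+1})$ and for $\partial(-p_{n}q_{n-1})$. By \eqref{cons} they preserve
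\begin{equation}\label{Q}
 Q=\sum_{n\in\Z}\log p_{n}.
\end{equation}
As $\sum|q_{n}|^{2}\le e^{Q}-1$, their flows are complete. We have obtained the following.

\begin{Proposition}\label{p:chain}
A solution of \eqref{sigma} is determined by the value $q(0)$ of its chain at the origin. Each sequence from $\ell^{2}(\Z)$ is the value $q(0)$ for some solution. For this solution, $\xi\mapsto q(\xi)$ is a smooth map to $\ell^{2}(\Z)$, $Q$ is constant, and every derivative of $v$ is bounded on the plane by a constant depending only on $Q$ and its order.
\end{Proposition}

\subsection{Jost functions}

The construction below and Propositions~\ref{p:div} and~\ref{p:strip} are variants of the half-line theory of \cite{AMT24,T05}. We include the short proofs. Let $\D$ be the unit disc and $\T$ its boundary. A \emph{Schur function} is a scalar, vector or matrix function, holomorphic in $\D$, whose (Euclidean or operator) norm does not exceed $1$. Convergence of such functions is understood to be locally uniform.

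For $q\in\ell^{2}(\Z)$ put $\vv e=(1,0)\tp$ and
\[
 \mm X_{n}(\lambda)=p_{n}^{-1/2}\begin{pmatrix}1&\lambda q_{n}\\-q_{n}^{*}&\lambda\end{pmatrix},\qquad
 \vv f_{n}=\lim_{m\to-\infty}\mm X_{n-1}\cdots\mm X_{m}\vv e,\qquad
 \vv h_{n}=\lim_{m\to+\infty}\vv e\tp\mm X_{m}\cdots\mm X_{n}.
\]
The matrix $\mm X_{n}$ is a constant unitary matrix times $\diag(1,\lambda)$. Hence the squared $H^{2}$ norms of $\mm X_{m}\cdots\mm X_{l}\vv e-\vv e$ and $\vv e\tp\mm X_{m}\cdots\mm X_{l}-\vv e\tp$ are both equal to $2-2(p_{l}\cdots p_{m})^{-1/2}$, and the limits exist in $H^{2}$. They are Schur functions of norm $1$ almost everywhere on $\T$. They satisfy $\vv f_{n+1}=\mm X_{n}\vv f_{n}$ and $\vv h_{n}=\vv h_{n+1}\mm X_{n}$, with $\vv f_{n}\to\vv e$ as $n\to-\infty$ and $\vv h_{n}\to\vv e\tp$ as $n\to+\infty$.

We denote components by superscripts and $\lambda$-derivatives by primes. At $\lambda=0$ the recurrences give
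\begin{gather}
 \vv f_{n}=\prod_{m<n}p_{m}^{-1/2}\cdot\big(1,-q_{n-1}^{*}\big)\tp,\qquad \big(\log f^{(1)}_{n}\big)'=-\sum_{m<n}z_{m},\label{f0}\\
 \vv h_{n}=\prod_{m\ge n}p_{m}^{-1/2}\cdot(1,0),\qquad \big(h_{n}^{(2)}\big)'=q_{n}h_{n}^{(1)}.\label{h0}
\end{gather}
Define
\[
 \vv k_{n}=\big({-}h_{n}^{(2)},h_{n}^{(1)}\big)\tp,\qquad \Psi_{n}=(\vv f_{n},\vv k_{n}),\qquad a=\det\Psi_{n}=\vv h_{n}\vv f_{n}.
\]
The \emph{transmission function} $a(\lambda)$ is a Schur function independent of $n$, and $a(0)=e^{-Q/2}$.

The vectors $\vv f_{n}$ and $\vv h_{n}$ have no zeros in $\D$. For $\lambda=0$ this is seen from \eqref{f0} and \eqref{h0}. For $\lambda\ne0$ it follows from the invertibility of $\mm X_{m}$ and the limits as $n\to\mp\infty$.

Suppose now that $d$ is meromorphic in $\D$ and $\|d\|\,\|\vv f_{n}\|\le1$. Then $d$ is holomorphic. Since $\|\mm X_{n-1}^{-1}\|=1/|\lambda|$, we have $\|d\|\,\|\vv f_{n-1}\|\le1/|\lambda|$, and the maximum principle improves this bound to $1$. Repeating the step, we find $\|d\|\le1$ in the limit. The same argument applies to $\vv h_{n}$.

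\begin{Proposition}\label{p:div}
Let $d$ be a scalar or vector meromorphic function in $\D$. If $\|d\|\,\|\vv f_{n}\|\le1$ or $\|d\|\,\|\vv h_{n}\|\le1$, then $d$ is a Schur function.
\end{Proposition}

Next we invert the construction. Call a $2\times2$ Schur function $\Theta$ \emph{normalized} if $\Theta(0)$ is lower triangular with positive diagonal. Let $\vv g_{0}$ be its first column. For $n\le0$ put successively
\[
 q_{n-1}=-\big(g_{n}^{(2)}(0)/g_{n}^{(1)}(0)\big)^{*},\qquad \vv g_{n-1}=\mm X_{n-1}^{-1}\vv g_{n}.
\]
This choice of $q_{n-1}$ removes the pole at $0$, so $\vv g_{n-1}$ is a Schur function, and $g^{(1)}_{n-1}(0)=p_{n-1}^{1/2}g_{n}^{(1)}(0)$. Therefore $\prod_{n<0}p_{n}<\infty$. Moreover, $\det(\vv g_{0},\vv f_{0})=\lambda^{m}\det(\vv g_{-m},\vv f_{-m})$ for every $m$, so this determinant vanishes. Thus $\vv g_{0}=d_{-}\vv f_{0}$, where $d_{-}$ is a Schur function by Proposition~\ref{p:div}.

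For the second column, start from the row $\vv r_{0}=(\Theta_{22},-\Theta_{12})$. For $n\ge0$ put $q_{n}=(r_{n}^{(2)})'(0)/r_{n}^{(1)}(0)$ and $\vv r_{n+1}=\vv r_{n}\mm X_{n}^{-1}$. Then $\vv r_{n+1}(0)=\big(p_{n}^{1/2}r_{n}^{(1)}(0),0\big)$, and in the same way $\prod_{n\ge0}p_{n}<\infty$ and $\vv r_{0}=d_{+}\vv h_{0}$. By \eqref{f0} and \eqref{h0}, these choices of $q_{n}$ are the only possible ones.

\begin{Proposition}\label{p:strip}
Every normalized Schur function can be written uniquely as $\Theta=\Psi_{0}\diag(d_{-},d_{+})$, where $\Psi_{0}$ corresponds to a sequence $q\in\ell^{2}(\Z)$ and $d_{\pm}$ are scalar Schur functions with $d_{\pm}(0)>0$. Each $q_{n}$ is a continuous function of finitely many Taylor coefficients of $\Theta$.
\end{Proposition}

Finally, let $q$ depend on $\xi$ according to \eqref{chain}, and put
\[
 \mm V_{n}=\begin{pmatrix}\frac12z_{n}&q_{n}\\-\lambda^{-1}q_{n-1}^{*}&-\lambda^{-1}-\frac12z_{n}\end{pmatrix},\qquad
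 \mm W_{n}=\begin{pmatrix}-\frac12z_{n}^{*}&\lambda q_{n-1}\\-q_{n}^{*}&\lambda+\frac12z_{n}^{*}\end{pmatrix},\qquad
 \phi=\lambda\xi^{*}-\lambda^{-1}\xi .
\]
The following standard fact is checked in Appendix~\ref{a:lax}.

\begin{Proposition}\label{p:lax}
For $0<|\lambda|<1$, the columns $\vv f_{n}$ and $e^{\phi}\vv k_{n}$ solve the system
\begin{equation}\label{lax}
 \partial\vv\psi=\mm V_{n}\vv\psi,\qquad \db\vv\psi=\mm W_{n}\vv\psi .
\end{equation}
The function $a$ does not depend on $\xi$.
\end{Proposition}

\section{Solutions of finite tension}\label{s:class}

\subsection{Nonlinear sigma-model}

The link between the growth of a solution and its chain is the following inequality, in which $J_{n}$ are the Bessel functions. It is proved in Appendix~\ref{a:bessel}.

\begin{Proposition}\label{p:bessel}
For every solution of \eqref{sigma} and every $R>0$,
\begin{equation}\label{bessel}
 \int_{B_{R}}|v|^{2}\log\frac{R}{|\xi|}\,\dd^{2}\xi\;\ge\;\sum_{n\in\Z}\log\big(1+|q_{n}(0)|^{2}\big)\int_{B_{R}}J_{n}(2|\xi|)^{2}\log\frac{R}{|\xi|}\,\dd^{2}\xi .
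\end{equation}
\end{Proposition}

Denote the left-hand side of \eqref{bessel} by $\mathcal N(R)$. It equals $\int_{0}^{R}r^{-1}\big(\int_{B_{r}}|v|^{2}\dd^{2}\xi\big)\dd r$, so it is $O(R)$ if $v$ has finite tension. The asymptotics of $J_{n}$ gives $\int_{B_{r}}J_{n}(2|\xi|)^{2}\dd^{2}\xi=r+o(r)$. Hence each integral on the right of \eqref{bessel} is $R+o(R)$, and by Fatou's lemma
\[
 \liminf_{R\to\infty}\mathcal N(R)/R\ge\sum_{n}\log p_{n}(0).
\]
If the left-hand side is finite, then $q(0)\in\ell^{2}(\Z)$.

Conversely, let $q(0)\in\ell^{2}(\Z)$. By Proposition~\ref{p:chain} and \eqref{cons}, the function $t=\sum_{m\le0}z_{m}$ satisfies
\begin{equation}\label{t}
 \db t=|v|^{2},\qquad |t|\le e^{Q}-1 .
\end{equation}
By the Stokes theorem, $\int_{B_{R}}|v|^{2}\dd^{2}\xi\le\pi(e^{Q}-1)R$. Together with Proposition~\ref{p:chain} this proves our first main result.

\begin{Proposition}\label{p:class}
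For a solution $v$ of \eqref{sigma}, the following conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] $v$ has finite tension;
\item[\rm(ii)] $\liminf_{R\to\infty}\mathcal N(R)/R<\infty$;
\item[\rm(iii)] $q(0)\in\ell^{2}(\Z)$.
\end{enumerate}
The map $v\mapsto q(0)$ is a bijection from the set of solutions of finite tension onto $\ell^{2}(\Z)$.
\end{Proposition}

\subsection{Sinh-Gordon equation}

If $v$ has the chain $q_{n}$, then $v^{*}$ has the chain $(-1)^{n}q_{-n}^{*}$. Thus $v$ is real exactly when these two sequences coincide at the origin. Since $\sinh^{2}(w/2)=\frac12(\cosh w-1)$, we get the following.

\begin{Proposition}
The real solutions of \eqref{sinh} with $\int_{B_{R}}(\cosh w-1)\,\dd^{2}\xi=O(R)$ are in one-to-one correspondence with the sequences $q(0)\in\ell^{2}(\Z)$ satisfying $q_{-n}(0)=(-1)^{n}q_{n}(0)^{*}$.
\end{Proposition}

\subsection{2D self-dual Yang--Mills-like equations}

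Write
\[
 \mm U=\begin{pmatrix}u&v^{*}\\v&\bar u\end{pmatrix},\qquad u,\bar u>0,\qquad u\bar u=1+|v|^{2},
\]
where, as in \cite{V20}, $\bar u$ is a separate function. Then \eqref{sdym} reads
\begin{equation}\label{sdym2}
 \partial\big(\mm U^{-1}\db\mm U\big)+\begin{pmatrix}0&\bar uv^{*}\\uv&0\end{pmatrix}=0 .
\end{equation}
The equation is invariant under $\mm U\mapsto e^{g\sigma_{3}}\mm Ue^{g^{*}\sigma_{3}}$, where $g(\xi)$ is an entire function. This transformation preserves $|v|$ and adds $(\partial g)^{*}\sigma_{3}$ to the diagonal part of $\mm U^{-1}\db\mm U$. That part is traceless, and it is antiholomorphic by \eqref{sdym2}. So it can be removed, by a function $g$ that is unique up to a constant.

Define $q_{\pm1}$ from $q_{0}=v$ as before. The vanishing of the diagonal part means that $\partial\log u=-z_{0}$, and then
\[
 \partial\log\bar u=z_{1},\qquad \mm U^{-1}\db\mm U=\begin{pmatrix}0&\bar uq_{1}^{*}\\-uq_{-1}&0\end{pmatrix}.
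\]
The two off-diagonal equations in \eqref{sdym2} become $\db q_{1}=-p_{1}q_{0}$ and $\partial q_{-1}=p_{-1}q_{0}$. By \eqref{forms}, each is equivalent to \eqref{sigma}. For a square summable chain, \eqref{cons} shows that $u$ is a constant multiple of $\prod_{n<0}p_{n}^{-1}$. The multiple can be absorbed into $g$, and we arrive at the next statement.

\begin{Proposition}
The solutions of \eqref{sdym} with $\int_{B_{R}}|\mm U_{21}|^{2}\dd^{2}\xi=O(R)$ are exactly the matrices
\[
 \mm U=e^{g\sigma_{3}}\begin{pmatrix}\prod_{n<0}p_{n}^{-1}&q_{0}^{*}\\q_{0}&\prod_{n\le0}p_{n}\end{pmatrix}e^{g^{*}\sigma_{3}},
\]
where $q$ is a solution of \eqref{chain} with $q(0)\in\ell^{2}(\Z)$ and $g$ is an entire function with $g(0)\in\mathbb R$. The pair $(q(0),g)$ is determined by $\mm U$.
\end{Proposition}

\section{Tension and far field}\label{s:tension}

A scalar Schur function with $a(0)>0$ has the canonical factorization \cite{Gar}
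\begin{equation}\label{canon}
 a(\lambda)=\prod_{j}\frac{|\lambda_{j}|}{\lambda_{j}}\frac{\lambda_{j}-\lambda}{1-\lambda_{j}^{*}\lambda}\cdot\exp\left(-\frac12\int_{\T}\frac{\zeta+\lambda}{\zeta-\lambda}\,\dd\mu(\zeta)\right),
\end{equation}
where $\sum_{j}(1-|\lambda_{j}|)<\infty$ and $\mu$ is a finite positive measure. We associate with $a$ the finite measure on $\T$
\begin{equation}\label{nu}
 \nu=\mu+\sum_{j}\big(|\lambda_{j}|^{-1}-|\lambda_{j}|\big)\delta_{\lambda_{j}/|\lambda_{j}|}
\end{equation}
and its mass $\mathcal M[a]=\nu(\T)$. From \eqref{canon},
\begin{equation}\label{trace}
 -(\log a)'(0)=\int_{\T}\zeta^{*}\dd\nu,\qquad
 \mathcal M[a]=-2\log a(0)+\sum_{j}\rho(|\lambda_{j}|),
\end{equation}
where $\rho(s)=s^{-1}-s+2\log s$ is positive on $(0,1)$.

Let $a$ be the transmission function of a solution of finite tension. Denote by $a_{\theta}$ the factor of \eqref{canon} formed by the zeros and by the part of $\mu$ that lie in the half-plane $\Re(\lambda e^{-\ii\theta})>0$. Call the direction $\theta$ \emph{regular} if $\nu$ has no atoms at $\pm\ii e^{\ii\theta}$. All but countably many directions are regular. We show in Appendix~\ref{a:far} that for regular $\theta$ and every $n$
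\begin{equation}\label{far}
 \vv f_{n}\to a_{\theta}\vv e\qquad\text{as}\qquad|\xi|\to\infty,\quad\xi/|\xi|\to e^{\ii\theta}.
\end{equation}

Take $n=1$ and use \eqref{f0} and \eqref{trace}. In this limit $v\to0$ and
\[
 t\to\int_{\Re(\zeta e^{-\ii\theta})>0}\zeta^{*}\dd\nu(\zeta).
\]
For a smooth function $\chi$ of compact support, \eqref{t} and dominated convergence now give
\begin{align*}
 \frac1R\int|v(\xi)|^{2}\chi(\xi/R)\,\dd^{2}\xi&=-\int t(R\xi)\,\db\chi(\xi)\,\dd^{2}\xi\\
 &\to-\int_{\T}\dd\nu(\zeta)\,\zeta^{*}\int_{\Re(\zeta\xi^{*})>0}\db\chi\,\dd^{2}\xi=\frac12\int_{\T}\dd\nu(\zeta)\int_{\mathbb R}\chi(\ii s\zeta)\,\dd s .
\end{align*}
The measures involved are positive and the limit measure does not charge the unit circle. So the same holds for continuous $\chi$ and for the indicator of $B_{1}$. This is our second main result.

\begin{Proposition}\label{p:tension}
Let $v$ be a solution of \eqref{sigma} of finite tension. Then the limit \eqref{tension} exists and
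\begin{equation}\label{planch}
 M(v)=\mathcal M[a]=\mu(\T)+\sum_{j}\big(|\lambda_{j}|^{-1}-|\lambda_{j}|\big).
\end{equation}
For every continuous $\chi$ of compact support,
\[
 \lim_{R\to\infty}\frac1R\int|v(\xi)|^{2}\chi(\xi/R)\,\dd^{2}\xi=\frac12\int_{\T}\dd\nu(\zeta)\int_{\mathbb R}\chi(\ii s\zeta)\,\dd s .
\]
In each regular direction $v$ tends to zero. If $\nu$ has no atoms, then $v\to0$ uniformly at infinity.
\end{Proposition}

By \eqref{trace}, formula \eqref{planch} can also be written as $M(v)=Q+\sum_{j}\rho(|\lambda_{j}|)$. Hence $\log p_{0}(\xi_{0})\le Q\le M(v)$ at any point $\xi_{0}$. Both inequalities are equalities exactly when $q_{n}(\xi_{0})=0$ for all $n\ne0$, since then $a$ is constant. To interpret this condition, shift $\xi_{0}$ to the origin. The chain of $v(e^{\ii\alpha}\xi)$ is $e^{\ii n\alpha}q_{n}(e^{\ii\alpha}\xi)$, so the condition says that $v$ is invariant under rotations.

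\begin{Proposition}\label{p:amp}
Every solution of finite tension satisfies $|v(\xi_{0})|^{2}\le e^{M(v)}-1$ at all points $\xi_{0}$. Equality holds if and only if $v$ depends only on $|\xi-\xi_{0}|$. In particular, $M(v)=0$ only for $v\equiv0$.
\end{Proposition}

Thus the extremal solutions are, up to a constant phase, the radial solutions of \eqref{sinh}. These are Painlev\'e III transcendents, whose asymptotics is known \cite{BI95}.

\section{$N$-soliton solutions}\label{s:sol}

\subsection{Reflectionless case}

Suppose that $a$ is a finite Blaschke product with simple zeros $\lambda_{1},\dots,\lambda_{N}$. We take $n=0$ and omit this index. At $\lambda_{j}$ the nonzero columns $\vv f$ and $\vv k$ are proportional, and by Proposition~\ref{p:lax}
\begin{equation}\label{norming}
 \vv f(\lambda_{j})=a'(\lambda_{j})\gamma_{j}\vv k(\lambda_{j}),\qquad \gamma_{j}=c_{j}\exp\big(\lambda_{j}\xi^{*}-\lambda_{j}^{-1}\xi\big),
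\end{equation}
with constants $c_{j}\ne0$.

On $\T$ the columns of $\Psi$ have norm $1$ and $|\det\Psi|=1$. So $\Psi$ is unitary there, which gives $\vv f/a=\vv h^{\dagger}$. Subtract from $\vv f/a$ its principal parts at the points $\lambda_{j}$. The remainder and its complex conjugate both belong to $H^{\infty}$, so the remainder is constant. Its mean value is $\vv h(0)^{\dagger}=b\vv e$ with $b>0$. Therefore
\[
 \vv h(\lambda)=b\vv e\tp+\sum_{j}\frac{\lambda\gamma_{j}^{*}}{1-\lambda\lambda_{j}^{*}}\vv k(\lambda_{j})^{\dagger}.
\]

Introduce the columns $\vv x=\big(h^{(1)}(\lambda_{j})^{*}/b\big)$, $\vv y=\big(h^{(2)}(\lambda_{j})/b\big)$ and $\vv 1=(1,\dots,1)\tp$. Setting $\lambda=\lambda_{j}$ gives $\vv x=\vv 1-\mm C^{*}\vv y$ and $\vv y=\mm C\vv x$, where
\[
 \mm C=\Lambda\mm K\Gamma^{*},\qquad\Lambda=\diag(\lambda_{j}),\qquad\Gamma=\diag(\gamma_{j}),\qquad\mm K=\left(\frac1{1-\lambda_{j}\lambda_{k}^{*}}\right)_{j,k=1}^{N}.
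\]
The matrix $\mm C^{*}\mm C$ is similar to the product of the positive definite matrices $\mm K\tp$ and $\Gamma\Lambda\mm K(\Gamma\Lambda)^{\dagger}$, so $1+\mm C^{*}\mm C$ is invertible. By \eqref{h0}, $v=\sum_{j}\gamma_{j}^{*}x_{j}$, that is,
\begin{equation}\label{soliton}
 v=\vv 1\tp\Gamma^{*}\big(1+\mm C^{*}\mm C\big)^{-1}\vv 1 .
\end{equation}

This is the solution of \cite[Section~4.2]{V20} with $\kappa=1$, $L_{j}=-\lambda_{j}$, $\alpha_{j}=1$ and the same $c_{j}$. Indeed, the matrix $\mm A$ of that paper is then $-\mm C^{*}$. With the symmetric matrix $\mm P=\mm K\tp\Gamma\Lambda\mm K$, the solution given there is $\vv 1\tp\big((\Gamma^{*})^{-1}+\mm P\Lambda^{*}\big)^{-1}\vv 1$, while \eqref{soliton} is its transpose, $\vv 1\tp\big((\Gamma^{*})^{-1}+\Lambda^{*}\mm P\big)^{-1}\vv 1$. In what follows, an \emph{$N$-soliton solution} means \eqref{soliton} with $N\ge0$, distinct $\lambda_{j}\in\D\setminus\{0\}$ and $c_{j}\ne0$.

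All such parameters occur. Given them, let $\mathcal B=\prod\mathcal B_{j}$ be the Blaschke product with the zeros $\lambda_{j}$ and $\mathcal B(0)>0$, and put $\vv w_{j}=\big(1,-\mathcal B'(\lambda_{j})c_{j}\big)\tp$. Starting from $\Theta_{0}=1$, define
\[
 \Theta_{j}=(1-\Pi_{j}+\mathcal B_{j}\Pi_{j})\Theta_{j-1},
\]
where $\Pi_{j}$ is the orthogonal projection onto $\Theta_{j-1}(\lambda_{j})\vv w_{j}$. Multiplying $\Theta_{N}$ on the left by a constant unitary matrix, we obtain a normalized Schur function $\Theta$ with $\det\Theta=\mathcal B$ and $\Theta(\lambda_{j})\vv w_{j}=0$.

Proposition~\ref{p:strip} gives $\Theta=\Psi\diag(d_{-},d_{+})$, and so $ad_{-}d_{+}=\mathcal B$. If $d_{-}$ or $d_{+}$ vanished at $\lambda_{j}$, one column of $\Theta(\lambda_{j})$ would vanish. The other would vanish too, because $\Theta(\lambda_{j})\vv w_{j}=0$, and $\mathcal B$ would have a double zero. Hence $d_{\pm}=1$, $a=\mathcal B$, and \eqref{norming} holds at $\xi=0$ with the given $c_{j}$. We have proved the following.

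\begin{Proposition}\label{p:sol}
The $N$-soliton solutions are exactly the solutions of finite tension whose transmission function is a Blaschke product with $N$ simple zeros. Their tension is $\sum_{j}\big(|\lambda_{j}|^{-1}-|\lambda_{j}|\big)$.
\end{Proposition}

\subsection{General case}

We need three properties of $\mathcal M$ on the scalar Schur functions that are positive at $0$.
\begin{enumerate}
\item[(a)] $\mathcal M[a_{1}a_{2}]=\mathcal M[a_{1}]+\mathcal M[a_{2}]$.
\item[(b)] $\mathcal M[a]\ge-\frac1\pi\int_{0}^{2\pi}\log|a(e^{\ii\theta})|\,\dd\theta$, with equality for outer functions.
\item[(c)] $\mathcal M$ is continuous.
\end{enumerate}
The first two are clear from \eqref{canon} and \eqref{nu}. The third follows from \eqref{trace} and the Hurwitz theorem: the zeros near $\T$ contribute uniformly little, because $\rho(s)=o(\log(1/s))$ as $s\to1$ and $\sum_{j}\log(1/|\lambda_{j}|)\le-\log a(0)$.

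For a solution of finite tension, put $\beta=\sqrt{1-|a|^{2}}$ on $\T$ and
\begin{equation}\label{Msol}
 M_{\rm sol}(v)=M(v)+\frac1\pi\int_{0}^{2\pi}\log\big(1+\beta(e^{\ii\theta})\big)\,\dd\theta .
\end{equation}
On $\T$ the matrix $\Psi^{\dagger}\Psi$ has unit diagonal and determinant $|a|^{2}$, so its off-diagonal entries have modulus $\beta$. It follows that
\begin{equation}\label{gram}
 \|\Psi\|^{2}=1+\beta,\qquad\|\Psi\diag(d_{-},d_{+})\|^{2}\ge\tfrac12\big(|d_{-}|^{2}+|d_{+}|^{2}\big)+|d_{-}d_{+}|\beta\ge|d_{-}d_{+}|(1+\beta).
\end{equation}
Below, all matrices $\Psi$ are taken at $\xi=0$.

Suppose first that soliton solutions $v_{l}$ converge locally uniformly to a function $v$, and that $M(v_{l})$ has a finite limit. Since $Q\le M$, the derivatives of $v_{l}$ of each order are uniformly bounded, by Proposition~\ref{p:chain}. So they converge too, $v$ is a solution, and the chains converge term by term.

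The matrices $\Psi$ of the solutions $v_{l}$ are bounded and are unitary on $\T$, so they are Schur functions. Their diagonal entries at $\lambda=0$ are at least $e^{-M(v_{l})/2}$. Hence a subsequence converges to a normalized Schur function $\Theta$. By the continuity in Proposition~\ref{p:strip}, the square summable sequence associated with $\Theta$ is the sequence $q(0)$ of $v$. Thus $v$ has finite tension, $\Theta=\Psi\diag(d_{-},d_{+})$, and the transmission functions of this subsequence tend to $ad_{-}d_{+}$. As $\|\Theta\|\le1$, \eqref{gram} gives $|d_{-}d_{+}|\le(1+\beta)^{-1}$ on $\T$. By (a)--(c),
\begin{equation}\label{lower}
 \lim M(v_{l})=M(v)+\mathcal M[d_{-}d_{+}]\ge M_{\rm sol}(v).
\end{equation}

Now let $v$ be any solution of finite tension. Let $d$ be the outer function with $d(0)>0$ and $|d|^{-2}=1+\beta$ on $\T$. By \eqref{gram}, $d\Psi$ is a normalized Schur function. We use two facts. Every square matrix Schur function is a limit of rational ones that are unitary on $\T$ (the matrix Carath\'eodory theorem, see \cite[Section~2]{ABJK}). Each of the latter is a constant unitary matrix times a finite product of factors $1-\Pi+\mathcal B\Pi$, where $\Pi$ is an orthogonal projection of rank one and $\mathcal B$ is a Blaschke factor \cite{Pot}.

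Take such products $\Theta_{l}\to d\Psi$. Moving the zeros slightly, we may assume that the zeros of $\det\Theta_{l}$ are simple. Multiplying on the left by constant unitary matrices that tend to $1$, we may assume that $\Theta_{l}$ is normalized. Propositions~\ref{p:strip} and~\ref{p:chain} assign to $\Theta_{l}$ a solution $v_{l}$, whose transmission function divides $\det\Theta_{l}$. By Proposition~\ref{p:sol}, $v_{l}$ is a soliton solution, and
\[
 M(v_{l})\le\mathcal M[\det\Theta_{l}]\to\mathcal M\big[ad^{2}\big]=M_{\rm sol}(v).
\]
The derivatives of $v_{l}$ of each order are therefore uniformly bounded. The chains of $v_{l}$ at the origin converge term by term to that of $v$. So every limit point of $v_{l}$ is a solution with the same $q(0)$ as $v$, and $v_{l}\to v$. Together with \eqref{lower}, this gives our third main result.

\begin{Proposition}\label{p:approx}
A function $v$ is a locally uniform limit of soliton solutions $v_{l}$ with bounded tensions if and only if it is a solution of \eqref{sigma} of finite tension. Every such sequence converges locally uniformly with all derivatives and satisfies $\liminf M(v_{l})\ge M_{\rm sol}(v)$. There is a sequence with $M(v_{l})\to M_{\rm sol}(v)$.
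\end{Proposition}

By \eqref{Msol}, the excess $M_{\rm sol}(v)-M(v)$ never exceeds $2\log2$, and it vanishes exactly when $a$ is an inner function. For example, a radial solution has $M(v)=\log(1+|v(0)|^{2})$ and $M_{\rm sol}(v)=2\operatorname{arsinh}|v(0)|$. For small amplitudes, the first quantity is quadratic and the second is linear.

\section{Discussion}\label{s:disc}

We have described all solutions of finite tension of \eqref{sigma}--\eqref{sdym}. The $N$-soliton solutions of \cite{V20} form a countable union of finite-dimensional families in this infinite-dimensional set, and the whole set is recovered from them by limits with bounded tension. The idea of studying limits of reflectionless potentials goes back to the work of Marchenko on the Schr\"odinger operator \cite{Mar}. We end with three remarks.

First, the identities of \cite{V20} extend to all our solutions. The functions
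\[
 u=\prod_{n<0}p_{n}^{-1},\quad\bar u=p_{0}/u,\quad\bar v=-v^{*},\quad w_{1}=-uq_{-1},\quad w_{3}=-\bar uq_{1},\quad w_{2}=-w_{3}^{*},\quad w_{4}=-w_{1}^{*}
\]
satisfy $u\bar u+v\bar v=1$ and, by \eqref{chain} and \eqref{cons}, the equations of Propositions~2.1 and~2.2 of that paper. These are the only facts used there to solve the vector Calapso equation, so that construction applies to every sequence in $\ell^{2}(\Z)$. We do not claim a classification for the Calapso equation.

Next, our arguments depend on the choice of the involution. For $\kappa=-1$ the factor $p_{n}$ is replaced by $1-|q_{n}|^{2}$, which may vanish, and the matrices $\mm X_{n}$ are no longer contractions. We have not treated this case, or the `Minkowski' one.

Finally, the proof of \eqref{bessel} uses only the Toda-type equation satisfied by $\log p_{n}$ and the inequality $0\le\log p_{n}\le|q_{n}|^{2}$. It would be interesting to know whether it extends to the matrix versions of the models.

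\appendix

\section{Derivation of (\ref{lax})}\label{a:lax}

Let $\hat{\mm X}_{n}=p_{n}^{1/2}\mm X_{n}$. Matrix multiplication gives
\[
 \mm V_{n+1}\hat{\mm X}_{n}-\hat{\mm X}_{n}\mm V_{n}=\begin{pmatrix}-\frac12(z_{n+1}-z_{n})&\lambda q_{n+1}+\frac12\lambda q_{n}(z_{n+1}+z_{n})\\[2pt]q_{n-1}^{*}+\frac12q_{n}^{*}(z_{n+1}+z_{n})&-\frac12\lambda(z_{n+1}-z_{n})\end{pmatrix}.
\]
By \eqref{chain}, $\partial q_{n}=q_{n+1}+q_{n}z_{n+1}$ and $-\partial q_{n}^{*}=q_{n-1}^{*}+q_{n}^{*}z_{n}$. So this matrix equals $\partial\hat{\mm X}_{n}-\frac12(z_{n+1}-z_{n})\hat{\mm X}_{n}$, and by \eqref{cons}
\[
 \partial\mm X_{n}=\mm V_{n+1}\mm X_{n}-\mm X_{n}\mm V_{n}.
\]
On $\T$ we have $\mm X_{n}^{\dagger}=\mm X_{n}^{-1}$ and $\mm W_{n}=-\mm V_{n}^{\dagger}$. Hermitian conjugation gives $\db\mm X_{n}=\mm W_{n+1}\mm X_{n}-\mm X_{n}\mm W_{n}$ on $\T$, and hence for all $\lambda$.

For a product $\mm Y=\mm X_{n-1}\cdots\mm X_{m}$ these formulas give $\partial\mm Y=\mm V_{n}\mm Y-\mm Y\mm V_{m}$, and similarly for $\db$. Here $\|\mm Y\|\le1$. The first columns and first rows of $\mm V_{m}$ and $\mm W_{m}$ tend to zero as $|m|\to\infty$. This convergence, and that of the products defining $\vv f_{n}$ and $\vv h_{n}$, is locally uniform in $\xi$, because $q$ is a continuous map to $\ell^{2}(\Z)$. Passing to the limit, we find that $\vv f_{n}$ solves \eqref{lax} and that
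\[
 \partial\vv h_{n}=-\vv h_{n}\mm V_{n},\qquad\db\vv h_{n}=-\vv h_{n}\mm W_{n}.
\]
Thus $a=\vv h_{n}\vv f_{n}$ is constant. In terms of $\vv k_{n}$ the last equations read $\partial\vv k_{n}=(\mm V_{n}-\operatorname{tr}\mm V_{n})\vv k_{n}$ and $\db\vv k_{n}=(\mm W_{n}-\operatorname{tr}\mm W_{n})\vv k_{n}$. Since $\operatorname{tr}\mm V_{n}=\partial\phi$ and $\operatorname{tr}\mm W_{n}=\db\phi$, the column $e^{\phi}\vv k_{n}$ solves \eqref{lax}.

\section{Proof of (\ref{bessel})}\label{a:bessel}

Let $E_{n}(r)$ and $P_{n}(r)$ be the mean values of $|q_{n}|^{2}$ and $\log p_{n}$ over the circle $|\xi|=r$. By Jensen's inequality,
\begin{equation}\label{jensen}
 0\le P_{n}\le\log(1+E_{n})\le E_{n}.
\end{equation}
Introduce the operators
\[
 (\mathcal Ig)(r)=4\int_{0}^{r}g(s)\,s\log\frac rs\,\dd s=\frac2\pi\int_{B_{r}}g(|\xi|)\log\frac r{|\xi|}\,\dd^{2}\xi,\qquad(\mathcal DG)_{n}=G_{n+1}-2G_{n}+G_{n-1}.
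\]
The functions $G_{n}=\mathcal IE_{n}$ are nonnegative and nondecreasing, and $G_{0}(R)=\frac2\pi\mathcal N(R)$. By \eqref{cons}, $\partial\db\log p_{n}=(\mathcal D|q|^{2})_{n}$. Green's formula then gives
\begin{equation}\label{green}
 P_{n}=P_{n}(0)+(\mathcal DG)_{n}.
\end{equation}

We first show that $G_{n}$ grows at most exponentially in $n$. The device of shrinking radii is borrowed from value distribution theory. Fix $R$ and put $r_{n}=R+2^{-n}$ for $n\ge0$. Let $s_{n}$ be a point where $E_{n}$ attains its minimum on $[r_{n+1},r_{n}]$. The definition of $\mathcal I$ gives $E_{n}(s_{n})\le C4^{n}G_{n}(r_{n})$, with $C$ depending only on $R$. By \eqref{green}, $G_{n+1}\le2G_{n}+P_{n}$. Using \eqref{jensen} and $\log(1+st)\le\log(1+s)+t$ for $s,t\ge0$, we obtain
\[
 G_{n+1}(r_{n+1})\le G_{n+1}(s_{n})\le2G_{n}(r_{n})+\log\big(1+C4^{n}G_{n}(r_{n})\big)\le3G_{n}(r_{n})+\log\big(1+C4^{n}\big).
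\]
Negative $n$ are treated in the same way. Hence, with a constant depending on $R$ and on the solution,
\begin{equation}\label{growth}
 G_{n}(r)\le C3^{|n|},\qquad0\le r\le R .
\end{equation}

Now put $F_{n}=P_{n}(0)+E_{n}-P_{n}$. By \eqref{jensen}, $F_{n}\ge P_{n}(0)\ge0$. Equation \eqref{green} says that $E=F+\mathcal DG$, so that
\[
 G=\mathcal IF+\mathcal I\mathcal DG .
\]
In particular, $\mathcal IF_{n}$ also satisfies a bound of the form \eqref{growth}. We iterate this equation. We have $\mathcal I^{k}1=r^{2k}/k!^{2}$. The matrix elements $(\mathcal D^{k})_{0n}=(-1)^{k+n}\binom{2k}{k+n}$ vanish for $|n|>k$, and the sum of their moduli is $4^{k}$. So the remainder $(\mathcal I^{k}\mathcal D^{k}G)_{0}(R)$ is at most $C(12R^{2})^{k}/k!^{2}$ and tends to zero. The same estimate shows that the series
\begin{equation}\label{series}
 G_{0}(R)=\sum_{k\ge0}\sum_{n}(\mathcal D^{k})_{0n}\big(\mathcal I^{k+1}F_{n}\big)(R)
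\end{equation}
converges absolutely.

The terms of \eqref{series} have both signs, but the sum over $k$ has a positive kernel. To see this, we use the representation
\begin{equation}\label{riemann}
 \big(\mathcal I^{k+1}g\big)(R)=\int_{0}^{R}\!\!\int_{0}^{R}\frac{(R-s)^{k}(R-s')^{k}}{k!^{2}}\,g\big(\sqrt{ss'}\big)\,\dd s\,\dd s',
\end{equation}
which is a radial form of the method of the Riemann function \cite{Vek}. For $g=r^{2m}$ both sides equal $m!^{2}R^{2m+2k+2}/(m+k+1)!^{2}$, so \eqref{riemann} holds for all continuous $g$ by the Weierstrass theorem. We also use the power series of the square of the Bessel function \cite[Section~5.4]{Wat},
\[
 J_{n}(2r)^{2}=\sum_{k\ge|n|}(-1)^{k+n}\binom{2k}{k+n}\frac{r^{2k}}{k!^{2}} .
\]
Since $F_{n}\ge0$ and \eqref{series} converges absolutely, we may sum over $k$ under the integral:
\[
 G_{0}(R)=\sum_{n}\int_{0}^{R}\!\!\int_{0}^{R}J_{n}\Big(2\sqrt{(R-s)(R-s')}\Big)^{2}F_{n}\big(\sqrt{ss'}\big)\,\dd s\,\dd s' .
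\]
Replace $F_{n}$ by its lower bound $P_{n}(0)=\log p_{n}(0)$ and change $s,s'$ to $R-s,R-s'$. By \eqref{riemann} with $k=0$, the remaining integral is the value at $R$ of $\mathcal I$ applied to $J_{n}(2r)^{2}$. This gives \eqref{bessel}.

\section{Proof of (\ref{far})}\label{a:far}

Fix $n$ and omit it. We write $\vv f[\xi]$, $\vv h[\xi]$, $\vv k[\xi]$ to show the dependence on $\xi$. Let $\Phi(\xi,\lambda)$ be the matrix obtained by integrating \eqref{lax} along the segment from $0$ to $\xi$, starting from the identity. It is holomorphic for $\lambda\ne0$. It is unitary for $\lambda\in\T$, because $\mm W=-\mm V^{\dagger}$ there. By Proposition~\ref{p:lax}, $\Phi\Psi[0]=\Psi[\xi]\diag(1,e^{\phi})$. Multiplying by the adjugate of $\Psi[0]$ we get
\begin{equation}\label{aPhi}
 a\Phi=\vv f[\xi]\,\vv h[0]+e^{\phi}\,\vv k[\xi]\,\big({-}f^{(2)}[0],f^{(1)}[0]\big).
\end{equation}
Note also that
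\begin{equation}\label{rephi}
 \Re\phi=-\big(|\lambda|^{-2}-1\big)\Re(\lambda\xi^{*}).
\end{equation}

Let $\xi_{l}\to\infty$ in the regular direction $\theta$. By Montel's theorem we may assume that $\vv f[\xi_{l}]\to\vv f^{\infty}$ and $\vv h[\xi_{l}]\to\vv h^{\infty}$, and it suffices to show that $\vv f^{\infty}=a_{\theta}\vv e$. Consider the half-discs
\[
 H_{l}=\{\lambda\in\D:\Re(\lambda\xi_{l}^{*})>0\},\qquad H=\{\lambda\in\D:\Re(\lambda e^{-\ii\theta})>0\}.
\]
For small $\varepsilon>0$, let $a^{\varepsilon}$ be the factor of \eqref{canon} formed by the zeros and by the part of $\mu$ in the sector $|\arg\lambda-\theta|\le\pi/2-2\varepsilon$. Let $\Sigma$ be the part of $\D$ outside the sector $|\arg\lambda-\theta|<\pi/2-\varepsilon$, the origin included. The function $a^{\varepsilon}$ is holomorphic and has no zeros near $\overline\Sigma$. So $|a^{\varepsilon}|\ge\delta>0$ on $\Sigma$, and $|a^{\varepsilon}|=1$ on $\overline\Sigma\cap\T$.

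The matrix $\Omega_{l}=(a/a^{\varepsilon})\Phi(\xi_{l},\cdot)$ is holomorphic in $H_{l}$. By \eqref{aPhi} and \eqref{rephi}, $\|a\Phi\|\le2$ in $H_{l}$ and on its diameter, the origin excepted. Hence $\Omega_{l}$ is bounded near the origin in $H_{l}$. It is bounded in the rest of $H_{l}$ because $a/a^{\varepsilon}$ is a Schur function and $\Phi$ is continuous for $\lambda\ne0$. On the arc of $H_{l}$ we have $\limsup\|\Omega_{l}\|\le1$. For large $l$ the diameter lies in $\Sigma$, so $\|\Omega_{l}\|\le2/\delta$ on it. The two-constants theorem gives
\[
 \|\Omega_{l}\|\le(2/\delta)^{\omega_{l}}\quad\text{in }H_{l},
\]
where $\omega_{l}$ is the harmonic measure of the diameter.

At each point of $H$ we have $e^{\phi}\to0$ as $l\to\infty$. By \eqref{aPhi}, the function
\[
 \Omega=\vv f^{\infty}\,\vv h[0]/a^{\varepsilon},
\]
which is meromorphic in $\D$, therefore satisfies $\|\Omega\|\le(2/\delta)^{\omega}$ in $H$, where $\omega=\lim\omega_{l}$ vanishes on the open arc of $H$. In $\Sigma$ it satisfies $\|\Omega\|\le1/|a^{\varepsilon}|$. Thus $\Omega$ is holomorphic in $\D$ and $\limsup\|\Omega\|\le1$ at every point of $\T$, so $\|\Omega\|\le1$. By Proposition~\ref{p:div}, $\vv f^{\infty}/a^{\varepsilon}$ is a Schur function. Letting $\varepsilon\to0$, we conclude that $\vv f^{\infty}/a_{\theta}$ is a Schur function.

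The matrix $e^{-\phi}\Phi$ is also unitary on $\T$. Apply the same argument to it in the opposite half-discs, where now the second term of \eqref{aPhi} survives. This shows that $\vv h^{\infty}/a_{\theta+\pi}$ is a Schur function.

Since $\theta$ is regular, $a_{\theta}a_{\theta+\pi}=a=\vv h^{\infty}\vv f^{\infty}$. So the product of the Schur row $\vv h^{\infty}/a_{\theta+\pi}$ and the Schur column $\vv f^{\infty}/a_{\theta}$ is equal to $1$. At $\lambda=0$, by \eqref{f0} and \eqref{h0}, their first components lie in $[0,1]$ and the second component of the row is zero. Hence the first component of $\vv f^{\infty}/a_{\theta}$ equals $1$ at the origin. By the maximum principle $\vv f^{\infty}/a_{\theta}\equiv\vv e$, which proves \eqref{far}.

\end{document}
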